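\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hY}{\widehat{Y}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Memory loss with a moving neutral point]{Optimal rates of memory loss
for intermittent maps with a moving neutral point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider arbitrary compositions of circle maps, each of which expands except
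possibly at one neutral point of order at most $\gamma$. The neutral point may
be displaced at every step. The order $\gamma$ may be any positive number, so
smooth maps and maps with infinite invariant measure are included. We prove that
initial densities of bounded variation are forgotten at the rate
$n^{-1/\gamma}$, uniformly over all sequences, and that this rate is optimal.
With several neutral points the rate is still polynomial, and it is again
$n^{-1/\gamma}$ when $\gamma<1$. The proof replaces inducing by an approximate
maximum principle for the difference of two densities.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about intermittent dynamical systems whose law of motion changes
with time. Such a system is a sequence of maps $T_k : X\to X$, and its state
after $n$ steps is found by applying $T_{1,n}=T_n\circ\cdots\circ T_1$. There is
usually no invariant measure, and the role of mixing is played by \emph{memory
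loss}~\cite{OSY09}. This is the decay of the total variation distance
$|(T_{1,n})_*\mu-(T_{1,n})_*\nu|$ for regular initial distributions $\mu,\nu$.

An intermittent map~\cite{PM80} expands except at a neutral point $p$, near
which $T'(x)-1$ is comparable to $|x-p|^\gamma$. We call $\gamma$ the order of
$p$. The standard example is the Liverani--Saussol--Vaienti map~\cite{LSV99}
\begin{equation}\label{eq:lsv}
T(x)=\begin{cases} x+x(2x)^\gamma, & x\in[0,\frac12),\\
2x-1, & x\in[\frac12,1].\end{cases}
\end{equation}
For $\gamma<1$ it mixes polynomially~\cite{Y99}, and it forgets H\"older
densities at the rate $n^{-1/\gamma}$~\cite{G04}. Sequences of such maps were
studied by Aimino, Hu, Nicol, T\"or\"ok and Vaienti~\cite{AHNTV15}. Korepanov
and Lepp\"anen~\cite{KL21} proved the rate $n^{-1/\gamma_*}$ when
$\gamma_*=\sup_k\gamma_k<1$. In~\cite{KL24}, which is our starting point, they
improved it to $n^{-1/\gamma}$ when the times with $\gamma_k\le\gamma$ have
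positive and nearly equal upper and lower densities. For random compositions,
see also~\cite{BBR19,DHL25}.

These nonstationary results have two restrictions in common. The first is that
the maps share their neutral fixed point, or more generally admit first return
maps with full branches. The simplest external force, a displacement
$T_k=T+\omega_k$, destroys this structure however small the $\omega_k$ are.
Stochastic stability under i.i.d.\ displacements was studied
in~\cite{AT05,SvS13}, but we know of no rate of memory loss for general
displacements.

The second restriction is $\gamma<1$. It excludes every $C^2$ map with a neutral
point, and in particular the generic tangencies $\gamma=1,2$ of~\cite{PM80}. For
$\gamma\ge1$ the invariant measure is infinite, and memory loss is hard to
quantify even for a single map. Operator renewal theory~\cite{MT12} describes
densities away from the neutral point, whereas most of the mass is close to it.
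Rates for null recurrent Markov chains were found by Chevyrev and
Korepanov~\cite{CK25}. Very recently, Korepanov and Wei~\cite{KW26} obtained
sharp rates for the iterates of~\eqref{eq:lsv}, under a condition on the
invariant density that was verified by rigorous numerics~\cite{KWW26} on small
parameter intervals.

We remove both restrictions and obtain the optimal rate. To illustrate our main
result, Theorem~\ref{thm:main}, consider the circle maps
\begin{equation}\label{eq:circle}
T(x)=x+x|2x|^\gamma+\omega \pmod 1,\qquad x\in[-\tfrac12,\tfrac12],
\end{equation}
with $\gamma>0$ and $\omega\in\bR$. These are displaced two-sided versions
of~\eqref{eq:lsv}.

\begin{thm}\label{thm:intro}
Let $0<\gamma_-\le\gamma\le\gamma_*<\infty$. There is a constant $C$ with the
following property. Let $T_k$ be maps~\eqref{eq:circle} with arbitrary
parameters $\gamma_k\in[\gamma_-,\gamma_*]$ and $\omega_k\in\bR$, and put
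$G_n=\#\{1\le k\le n:\gamma_k\le\gamma\}$. If $\mu,\nu$ are probability measures
with densities $\varphi,\psi$ of bounded variation, then for all $n\ge1$,
\[
|(T_{1,n})_*(\mu-\nu)|\le C(1+G_n)^{-1/\gamma}\Var(\varphi-\psi).
\]
The same holds for sequences of maps~\eqref{eq:lsv}.
\end{thm}

\begin{rmk}
Taking $\gamma=\gamma_*$ gives the rate $n^{-1/\gamma_*}$ for every sequence.
The displacements may even be chosen adaptively, so that the neutral point
follows the mass that has not yet been forgotten.
\end{rmk}

\begin{rmk}
The exponent $1/\gamma$ is optimal, even for a fixed pair of $C^\infty$
densities (Proposition~\ref{prop:sharp}). For $\gamma\ge1$ this is a
nonstationary effect. The rates of~\cite{KW26} for a single map and $C^2$
densities are faster, for instance $n^{-1}$ when $1<\gamma<2$.
\end{rmk}

\begin{rmk}
It is asked in~\cite{KL24} whether the hypothesis on the upper density of the
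times with $\gamma_k\le\gamma$ is needed. Theorem~\ref{thm:intro} shows that it
is not, for densities of bounded variation and $\inf_k\gamma_k>0$. This covers
Lipschitz densities. We do not treat general H\"older densities.
\end{rmk}

The proof follows the signed difference $f$ of two densities. Suppose that the
mass leaving the neutral region were reinjected uniformly. Then one step would
transport $f$, multiply it by $1/T'\le1$, and add a constant. Since $f$ takes
both signs, this cannot increase $\max f-\min f$, wherever the neutral point is.
We show that this maximum principle holds for the true dynamics up to summable
errors. The reason is that $f$ can be rough at only one place at a time.

Two of our tools adapt known ideas. One is a Lasota--Yorke
inequality~\cite{LY73}; variation estimates were used for sequences of expanding
maps in~\cite{CR07}, and for neutral fixed points in~\cite{Z98}. The other is a
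random motion of arcs, which is a variant of the evolving sets of Morris and
Peres~\cite{MP05}.

\subsection*{Structure of the paper}
Section~\ref{sec:results} gives the assumptions and the general results.
Section~\ref{sec:app} treats examples and deduces Theorem~\ref{thm:intro}. The
upper bounds are proved in Section~\ref{sec:proof}, and optimality for smooth
densities in Appendix~\ref{sec:sharp}.

\section{Abstract setup and results}\label{sec:results}

\subsection{Sequences of maps with moving neutral points}
Let $X$ be the circle $\bR/\bZ$ or the interval $[0,1]$, with the usual metric
$d$ and Lebesgue measure $m$. An \emph{arc} is a connected subset of $X$. Fix
$K\ge2$, $q\in(1,\infty)$ and $\gamma_*>0$. For every $k\ge1$ we assume the
following.

\begin{itemize}
\item[(H1)] On the circle, $T_k$ is an increasing $C^1$ covering map. On the
interval, $T_k$ has finitely many branches, each extending to an increasing
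$C^1$ diffeomorphism of a closed interval onto $[0,1]$. The derivative $T_k'$ is
absolutely continuous (on each branch), with $T_k'\le K$ and $\|T_k''\|_q\le K$.
\item[(H2)] There is a nonempty set $Z_k\subset X$, whose points are at least
$2/K$ apart, such that $T_k'(x)\ge1+K^{-1}d(x,Z_k)^{\gamma_*}$ for all $x$. On
the interval we require $Z_k=\{0\}$.
\item[(H3)] For each $p\in Z_k$, the value $T_k'(x)$ does not decrease as $x$
moves away from $p$ in either direction, up to distance $1/K$.
\end{itemize}

On the circle, no relation is assumed between $T_k$ and $T_{k+1}$, or between
$T_k(Z_k)$ and $Z_{k+1}$. We allow $T_k'>1$ at points of $Z_k$.

\subsection{Memory loss}
Let $P_kf(x)=\sum_{T_ky=x}f(y)/T_k'(y)$ be the transfer operator, and write
$P_{1,n}=P_n\cdots P_1$. To record that some maps expand better than (H2)
requires, take $\gamma>0$ and $\lambda_k\in[0,1]$ such that
\begin{equation}\label{eq:lambda}
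T_k'(x)\ge1+\lambda_k\,d(x,Z_k)^\gamma\qquad\text{for all $k$ and $x$.}
\end{equation}
The choice $\gamma=\gamma_*$, $\lambda_k=1/K$ is always available.

\begin{thm}\label{thm:main}
Assume \textup{(H1)--(H3)} and~\eqref{eq:lambda}, and suppose that each $Z_k$ is
a single point. There is a constant $C$, depending only on
$K,q,\gamma_*,\gamma$, such that for all $n\ge1$ and all $f$ of bounded
variation with $\int f\,dm=0$,
\begin{equation}\label{eq:main}
\|P_{1,n}f\|_1\le C\Bigl(1+\sum_{k=1}^n\lambda_k\Bigr)^{-1/\gamma}\Var f
\qquad\text{and}\qquad \|P_{1,n}f\|_\infty\le C\Var f .
\end{equation}
\end{thm}

The second bound says that the difference of two densities stays bounded,
although each density may grow polynomially. The first part of our argument also
applies to several neutral points.

\begin{thm}\label{thm:several}
Assume \textup{(H1)--(H3)}. There are $C,\beta>0$, depending only on
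$K,q,\gamma_*$, such that $\|P_{1,n}f\|_1\le Cn^{-\beta}\Var f$ for all $n$ and
$f$ as above. If $\gamma_*<1$ and~\eqref{eq:lambda} holds, then the conclusion
of Theorem~\ref{thm:main} holds as well.
\end{thm}

\begin{rmk}
We do not determine the best exponent when there are several neutral points and
$\gamma_*\ge1$. Our maximum principle uses that mass is reinjected into a single
small region.
\end{rmk}

\section{Applications}\label{sec:app}

\subsection{Pomeau--Manneville maps}
\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $Z_k=\{0\}$. In both families $T_k'(x)=1+(1+\gamma_k)|2x|^{\gamma_k}$,
except on the right branch of~\eqref{eq:lsv}, where $T_k'=2$. Hence (H3) holds,
and
\[
1+d(x,0)^{\gamma_k}\le T_k'(x)\le2+\gamma_* .
\]
Wherever $T_k''\neq0$ we have
$|T_k''(x)|\le2\gamma_*(1+\gamma_*)|2x|^{\gamma_--1}$, and this function is in
$L^q$ for some $q>1$. So (H1) and (H2) hold for a suitable $K$,
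and~\eqref{eq:lambda} holds with $\lambda_k=1_{\{\gamma_k\le\gamma\}}$. Apply
Theorem~\ref{thm:main} to $f=\varphi-\psi$.
\end{proof}

For bounded variation, the rate is attained already when $\gamma_k=\gamma$ and
$\omega_k=0$. Indeed, $T_{1,n}$ is then injective on $[0,cn^{-1/\gamma}]$ for a
small $c>0$. Let $f$ equal $\pm1$ on the two halves of this arc and $0$
elsewhere. Then $\Var f\le4$ and $\|P_{1,n}f\|_1=cn^{-1/\gamma}$. Smoothness
does not improve the uniform rate either:

\begin{prop}\label{prop:sharp}
Let $0<\gamma_-<\min\{1,\gamma\}$. Consider the family~\eqref{eq:lsv}, or the
family~\eqref{eq:circle} with $\omega=0$. There are $c>0$ and probability
measures $\mu,\nu$ with $C^\infty$ densities such that, for every large $n$,
some choice of $\gamma_1,\ldots,\gamma_n\in\{\gamma_-,\gamma\}$ gives
$|(T_{1,n})_*(\mu-\nu)|\ge cn^{-1/\gamma}$.
\end{prop}

\subsubsection{Random compositions}
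Birkhoff's theorem, applied to $G_n$, gives the following.

\begin{cor}
In Theorem~\ref{thm:intro}, let $(\gamma_k)$ be a stationary ergodic process
with $b=\bP(\gamma_1\le\gamma)>0$. Then almost surely, for all $(\omega_k)$,
$\mu$ and $\nu$ simultaneously,
\[
\limsup_{n\to\infty}n^{1/\gamma}|(T_{1,n})_*(\mu-\nu)|
\le Cb^{-1/\gamma}\Var(\varphi-\psi).
\]
\end{cor}

\subsection{Smooth circle maps}
Let $T$ be a $C^\infty$ covering of the circle with $T'\ge1$. Suppose that
$T'-1$ has exactly one zero, of finite order $\gamma$. By Taylor's formula, the
maps $T_k=T+\omega_k$ satisfy (H1)--(H3) with $\gamma_*=\gamma$. So they lose
memory at the rate $n^{-1/\gamma}$, uniformly in $(\omega_k)$.

The shape of the map may vary too. The real analytic maps
\[
T_k(x)=2x+\omega_k-\frac{b_k}{2\pi}\sin2\pi x,
\qquad b_k\in[0,1],\quad\omega_k\in\bR,
\]
satisfy $T_k'(x)\ge1+d(x,0)^2$, and (H1) and (H3) hold uniformly. Every sequence
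in this family therefore loses memory at the rate $n^{-1/2}$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:several}}\label{sec:proof}

We write $C$ for large and $c$ for small positive constants that depend only on
$K,q,\gamma_*,\gamma$. They may change from line to line and may appear as
exponents. For $j\le t$ put $T_j^t=T_{t-1}\circ\cdots\circ T_j$ and
$P_j^t=P_{t-1}\cdots P_j$, and let
\[
\Lambda(j,t)=1+\sum_{j\le s<t}\lambda_s,\qquad
\rho(j,t)=\Lambda(j,t)^{-1/\gamma}.
\]
Everything below also applies to $\gamma=\gamma_*$, $\lambda_k=1/K$, for which
$\rho(j,t)\le C(1+t-j)^{-1/\gamma_*}$.

Let $w_t=1/T_t'$ and $\sigma=(1-1/q)/2$. Then
\begin{equation}\label{eq:w}
K^{-1}\le w_t\le1-K^{-2}d(\cdot,Z_t)^{\gamma_*},\qquad \|w_t'\|_q\le K,\qquad
\int_A|w_t'|\le Km(A)^{2\sigma}.
\end{equation}
A point has at most $K$ preimages under $T_t$, and they are at least $1/K$
apart. If $f$ is absolutely continuous, then so is $P_tf$, and
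\begin{equation}\label{eq:der}
(P_tf)'\,m=(T_t)_*\bigl((w_tf)'\,m\bigr).
\end{equation}

Put $r_0=1/(8K^2)$ and $\theta_1=1-K^{-2}r_0^{\gamma_*}$. Let
$\theta_1<\theta_2<\theta_3<1$ be equally spaced, and let
$\kappa=(1-\theta_3)/4$. Define
\[
U_t=\{w_t>\theta_1\},\qquad Y_t=\{w_t\le\theta_1\},\qquad
\hY_t=\{w_t\le\theta_3\}.
\]
Call a function on an arc \emph{unimodal} if its superlevel sets are arcs. The
following facts are immediate from (H1)--(H3).
\begin{itemize}
\item Each component of $U_t$ contains a point $p\in Z_t$ and lies in the ball
$B(p,r_0)$. On it, $w_t$ is unimodal with maximum at $p$. Also $m(Y_t)\ge1/2$.
\item The map $T_t$ is injective on each component of $U_t$. The image has
length at most $1/(4K)$, so it meets $U_{t+1}$ in at most one arc.
\item The function $\max\{w_t,\theta_1\}$ is $2\sigma$-H\"older on $X$ with
constant $K$.
\end{itemize}

For an absolutely continuous real function $f$ and $r\in(0,1/2]$, let
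\[
\|f\|_A=\sup_A|f|+\int_A|f'|,\qquad
a_r^\pm(f)=\max_J\min_Jf^\pm,\qquad a_r=\max\{a_r^+,a_r^-\}.
\]
Here $f^\pm=\max\{\pm f,0\}$, and $J$ runs over closed arcs of length $r$. Every
such arc contains a point where $|f|\le a_r(f)$, and $a_r(f)\le\|f\|_1/r$. We
write $\osc f=\sup f-\inf f$. If $f$ has zero mean, then
$\|f\|_\infty\le\osc f\le\Var f$.

Throughout, $(f_t)$ denotes a sequence of absolutely continuous real functions
with $f_{t+1}=P_tf_t$. We put $\eps_t=\|f_t\|_1$, which is nonincreasing.

\subsection{Variation and cancellation}
In this subsection $Z_t$ may contain several points.

\begin{lem}\label{lem:growth}
If $T_j^t$ is injective on $A$, then $m(A)\le C\rho(j,t)$. For each $r>0$ there
is $N$ such that $P_j^{j+N}1_J\ge K^{-N}$ for all $j$ and all arcs $J$ of
length $r$.
\end{lem}

\begin{proof}
Assume $m(A)>0$ and let $u_s=m(T_j^sA)\le1$. Since
$m(d(\cdot,Z_s)<\ell)\le K\ell$, condition~\eqref{eq:lambda} gives
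$u_{s+1}\ge u_s+c\lambda_su_s^{1+\gamma}$. Hence
$u_s^{-\gamma}-u_{s+1}^{-\gamma}\ge c\lambda_s$. Summing over $s$ proves the
first claim.

Up to endpoints, $X$ is a union of arcs that $T_j^{j+N}$ maps bijectively onto
$X$. Their lengths are at most $CN^{-1/\gamma_*}$. For large $N$ the arc $J$
contains one of them.
\end{proof}

\begin{lem}\label{lem:LY}
There is a constant $r_1>0$ such that
\[
\Var f_{t+1}+\kappa\|f_t\|_{\hY_t}\le\Var f_t+Ca_{r_1}(f_t).
\]
\end{lem}

\begin{proof}
Drop the index $t$. Choose $r_1\le1/2$ with $1/r_1$ an integer and
$K(2r_1)^{2\sigma}\le\kappa$, and put $a=a_{r_1}(f)$. Cut $X$, at points where
$|f|\le a$, into arcs $J$ of length at most $2r_1$. Then $|f|\le a+\int_J|f'|$
on $J$.

If $J$ meets $\hY$, then $w\le\theta_3+\kappa$ on $J$. Since
$\int_J|w'|\le\kappa$,
\[
\int_J|(wf)'|\le(1-2\kappa)\int_J|f'|+a\int_J|w'| .
\]
Otherwise $J=[z,z']\subset U$, and $w$ is unimodal on $J$, with maximum at some
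point $x$. By Fubini's theorem,
\[
\int_x^{z'}|fw'|\le a\int_x^{z'}|w'|+\int_x^{z'}|f'(y)|\,(w(x)-w(y))\,dy .
\]
The same holds on $[z,x]$. (On the interval, if $z=0$ we take $x=0$.) Since
$w(x)\le1$, we get $\int_J|(wf)'|\le\int_J|f'|+a\int_J|w'|$.

Let $v$ be the sum of $\int_J|f'|$ over the arcs that meet $\hY$.
By~\eqref{eq:der}, $\Var Pf\le\Var f-2\kappa v+Ka$. Also $\|f\|_{\hY}\le a+2v$.
\end{proof}

In particular, the variation grows by at most $C\eps_t$ per step. It follows
that
\begin{equation}\label{eq:linear}
P_j^t1\le C(t-j)\qquad\text{for }t>j.
\end{equation}

\begin{lem}\label{lem:split}
There is a constant $C_0$ such that for $j\le t$ we can write $f_t=g+h$ with
\[
\|g\|_1\le C_0\|f_j\|_\infty\,\rho(j,t),\qquad
\|h\|_\infty+\Var h\le C_0\sum_{j\le s<t}\|f_s\|_{Y_s}.
\]
If $f_j$ has zero mean, we can take $g,h$ with zero mean and $h$ smooth.
\end{lem}

\begin{proof}
Let $Q_sf=P_s(1_{U_s}f)$ and $Q_j^t=Q_{t-1}\cdots Q_j$. Then
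\begin{equation}\label{eq:Q}
f_t=Q_j^tf_j+\sum_{j\le s<t}Q_{s+1}^tP_s(1_{Y_s}f_s).
\end{equation}
Let $g$ be the first term and $h$ the sum. For $i<t$, the set of $x$ with
$T_i^sx\in U_s$ for all $i\le s<t$ consists of at most $K$ arcs, and $T_i^t$ is
injective on each. So Lemma~\ref{lem:growth} bounds $\|g\|_1$.

On each of these arcs, $1/(T_i^t)'$ is a product of unimodal functions with
values in $[0,1]$. Each factor is an average of indicators of arcs, possibly
empty, and hence so is the product. Its variation, after extension by zero, is
therefore at most $2$. Thus $Q_i^t$ is bounded uniformly in the norm
$\|\cdot\|_\infty+\Var$. In this norm, $P_s(1_{Y_s}f_s)$ is bounded by
$C\|f_s\|_{Y_s}$. This gives the bound on $h$.

For the last claim, move the mean of $g$ to $h$. Then mollify $h$, which does
not increase its variation, and add the arbitrarily small $L^1$ error to $g$.
\end{proof}

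Next we show that the source term in Lemma~\ref{lem:LY} forces cancellation. For
$f\ne0$ with zero mean, put
\[
\xi_r(f)=\max\Bigl\{\frac{a_r^+(f)}{\sup f^-},\frac{a_r^-(f)}{\sup f^+}\Bigr\}.
\]
Since $\int f^+=\int f^-$, we have $\xi_r(f)\le1/r$.

\begin{lem}\label{lem:cancel}
For $r\in(0,1/2]$ there is $N=N(r)\le Cr^{-C}$ with the following property. If
$f_j$ has zero mean, $t\ge j$ and $\eps_t>0$, then
\[
\sum_{j\le s<t}\xi_r(f_s)\le Cr^{-C}\log\frac{\eps_j}{\eps_{t+N}},\qquad
\sum_{j\le s\le t}\xi_r(f_s)\le Cr^{-C}\Bigl(1+\log\frac{\eps_j}{\eps_t}\Bigr).
\]
\end{lem}

\begin{proof}
We first show that for each $s$ and each arc $J$ of length $r$ there is
$1\le n\le Cr^{-C}$ with
\begin{equation}\label{eq:cover}
P_s^{s+n}1_J\ge cr^C.
\end{equation}
Let $\varphi\le1_J$ be the tent function of height $1$, and let
$\varphi_i=P_s^{s+i}\varphi$. Suppose that $\sum_{i<L^2}a_{r_1}(\varphi_i)\le1$
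for an integer $L$. By Lemma~\ref{lem:LY}, $\|\varphi_i\|_\infty\le C$ for
$i\le L^2$, and $\sum_{i<L^2}\|\varphi_i\|_{Y_{s+i}}\le C$. Some $L$ consecutive
terms of this sum add up to at most $C/L$. On that window,
Lemma~\ref{lem:split} gives
\[
r/2=\|\varphi\|_1\le CL^{-1/\gamma_*}+C/L .
\]
This fails for a suitable $L\le Cr^{-C}$. For that $L$, some $i<L^2$ has
$a_{r_1}(\varphi_i)\ge L^{-2}$. Lemma~\ref{lem:growth}, applied to an arc of
length $r_1$, now gives~\eqref{eq:cover}.

Let $N$ be the upper bound on $n$ in~\eqref{eq:cover}. By symmetry, assume that
$\xi=\xi_r(f_s)=a_r^+(f_s)/\sup f_s^-$. By~\eqref{eq:cover}
and~\eqref{eq:linear}, there is $n\le N$ such that $P=P_s^{s+n}$ satisfies
\[
Pf_s^+\ge cr^Ca_r^+(f_s),\qquad Pf_s^-\le CN\sup f_s^- .
\]
Since $r\xi\le1$, it follows that $\min\{Pf_s^+,Pf_s^-\}\ge cr^C\xi\,Pf_s^-$.
Therefore
\[
\eps_{s+N}\le\eps_s-2\int\min\{Pf_s^+,Pf_s^-\}\le\eps_s\exp(-cr^C\xi).
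\]
Taking logarithms and summing gives the first inequality. For the second, bound
each of the last $N+1$ terms by $1/r$, and use the first inequality for the
rest.
\end{proof}

\begin{prop}\label{prop:contract}
There is a constant $\eta\in(0,1/2)$ such that, if $f_j$ has zero mean and
$t\ge j$, then
\[
\eps_t\le(1-\eta)\eps_j+C\rho(j,t)\Var f_j .
\]
\end{prop}

\begin{proof}
Let $N=N(r_1)$ and $V=\Var f_j$. We claim that, for suitable constants $\eta$
and $\vartheta<1$, one of the following always holds:
\begin{itemize}
\item[(A)] $\eps_{t+N}\le(1-\eta)\eps_j$;
\item[(B)] $f_t=g+h$, where $h$ is absolutely continuous with zero mean,
$\Var h\le\vartheta V$, and $\|g\|_1\le C_0V\rho(j,t)$.
\end{itemize}
Suppose that (A) fails. Then $\sum_{j\le s<t}\xi_{r_1}(f_s)\le C\eta$ by
Lemma~\ref{lem:cancel}. Since $a_{r_1}(f_s)\le\xi_{r_1}(f_s)\Var f_s$,
Lemma~\ref{lem:LY} gives first $\Var f_s\le e^{C\eta}V$ for $s\le t$, and then
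\[
\Var f_t+\kappa\Sigma\le(1+C\eta)V,\qquad\text{where }
\Sigma=\sum_{j\le s<t}\|f_s\|_{Y_s}.
\]
If $\Sigma\le V/(2C_0)$, then (B) follows from Lemma~\ref{lem:split}. Otherwise
(B) holds with $g=0$, provided $\eta$ is small. This proves the claim.

Let $S=\Lambda(j,t)-1$, and assume $S>0$. Put $t_0=j$, and let $t_{i+1}$ be the
largest integer in $[t_i,t]$ with
\[
\sum_{t_i\le s<t_{i+1}}\lambda_s\le\frac{S}{(i+1)(i+2)} .
\]
Finite sums of the right sides are less than $S$, so $t_{i+1}<t$. By maximality,
$\Lambda(t_i,t_{i+1})$ is at least the right side. Hence
$\rho(t_i,t_{i+1})\le C(i+2)^{2/\gamma}\rho(j,t)$.

Starting from $h_0=f_j$, apply the claim to $h_i$ between the times $t_i$ and
$t_{i+1}$. As long as (B) holds, we obtain $P_{t_i}^{t_{i+1}}h_i=g_i+h_{i+1}$
with
\[
\Var h_i\le\vartheta^iV,\qquad \sum_i\|g_i\|_1\le CV\rho(j,t).
\]
If (A) holds at some step $i$, then
\[
\eps_{t+N}\le(1-\eta)\|h_i\|_1+\sum_{l<i}\|g_l\|_1
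\le(1-\eta)\eps_j+CV\rho(j,t).
\]
If (A) never holds, then $\|h_i\|_1\to0$ and the same bound follows. For $S=0$
the bound is trivial, since $\eps_j\le V$. Finally,
$\rho(j,t)\le C\rho(j,t+N)$, and the proposition is trivial when $t-j<N$.
\end{proof}

\begin{lem}\label{lem:iterate}
If $\eps_t\le(1-\eta)\eps_j+A\rho(j,t)$ for all $1\le j\le t\le n$, then
$\eps_n\le CA\rho(1,n)$.
\end{lem}

\begin{proof}
Assume $\eps_n>0$, and let $L=(1-\eta/2)/(1-\eta)$. For $i\ge0$, the times
$s\le n$ with $L^i\eps_n\le\eps_s<L^{i+1}\eps_n$ form an interval $[j,t]$, if
there are any. The hypothesis gives $\frac\eta2L^i\eps_n\le A\rho(j,t)$, that
is, $\Lambda(j,t)\le CL^{-i\gamma}(A/\eps_n)^\gamma$. Since $\lambda_s\le1$, the
sum of $\Lambda(j,t)$ over these intervals is at least $\Lambda(1,n)$.
\end{proof}

By approximation in $L^1$, it suffices to prove both theorems for smooth $f$.
\emph{From now on $f_1$ is smooth, has zero mean, and satisfies $\Var f_1\le1$.}

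\begin{proof}[Proof of Theorem~\ref{thm:several}]
Let $V_n=\max_{t\le n}\Var f_t$. Proposition~\ref{prop:contract} and
Lemma~\ref{lem:iterate} give
\begin{equation}\label{eq:epsV}
\eps_n\le CV_n\,\rho(1,n),\qquad \eps_n\le CV_n\,n^{-1/\gamma_*}.
\end{equation}
If $\eps_n>0$, then Lemmas~\ref{lem:LY} and~\ref{lem:cancel} give
$V_n\le\exp\bigl(C\sum_{t<n}\xi_{r_1}(f_t)\bigr)\le C\eps_n^{-C}$. Hence, for
some $\beta\in(0,1)$,
\begin{equation}\label{eq:apriori}
\eps_n\le Cn^{-\beta}.
\end{equation}
If $\gamma_*<1$, then Lemma~\ref{lem:LY} and~\eqref{eq:epsV} give
$V_n\le Ct_0+CV_n\sum_{t\ge t_0}t^{-1/\gamma_*}$ for every $t_0\ge1$. Taking
$t_0$ large shows that $V_n\le C$, and~\eqref{eq:main} follows.
\end{proof}

We record one more consequence of Lemma~\ref{lem:cancel}. For $H>0$ and $n\ge2$,
\begin{equation}\label{eq:onesided}
\sum_{t\le n\,:\ \sup f_t^\mp\le H}a_r^\pm(f_t)\le Cr^{-C}H\log n+(rn)^{-1}.
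\end{equation}
Indeed, the lemma bounds the terms with $\eps_t\ge n^{-2}$, and each other term
is at most $n^{-2}/r$. If $M\ge1$ and $\osc f_t\le M$ for all $t\le n$,
then~\eqref{eq:onesided} and Lemma~\ref{lem:LY} give
\begin{equation}\label{eq:log}
\Var f_n+\sum_{t\le n}\|f_t\|_{\hY_t}\le CM\log n .
\end{equation}

\subsection{A probabilistic bound on the derivative}
From now on $Z_t=\{p_t\}$, so $U_t$ is a single arc or is empty. Put
$\delta_0=1$ and $\delta_j=\|1_{Y_j}f_j\|_{1/\sigma}$ for $j\ge1$. We bound
$f_t'$ by a sum of contributions created at the times $j<t$. Recent
contributions are spread out, and old ones are all concentrated at the same
place.

\begin{prop}\label{prop:particles}
There are nonnegative measures $\pi_{j,t}$, $0\le j<t$, of mass at most $C$,
such that $|f_t'|\,m\le\sum_{j<t}\delta_j\pi_{j,t}$ and:
\begin{itemize}
\item[(a)] $\sum_{t>j}\pi_{j,t}(\hY_t)\le C$;
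\item[(b)] $\pi_{j,t}(A)\le C(t-j)^2m(A)^\sigma$ for $j\ge1$ and all measurable
$A$;
\item[(c)] for all $i,j\ge0$, $N\ge1$ and $R\in(0,1]$,
\[
\sum_{t>\max\{i,j\}+N}(\pi_{i,t}\times\pi_{j,t})\{(x,y):d(x,y)\ge R\}
\le CR^{-C}N^{-c}.
\]
\end{itemize}
\end{prop}

We use the following lemma, in which $\chi,r_2\in(0,1)$ count as constants.

\begin{lem}\label{lem:super}
Let $(\Xi_t)_{t\ge0}$ be a nonnegative process adapted to a filtration
$(\cF_t)$. Suppose that
\begin{itemize}
\item[(S1)] $\bP(\Xi_{t+1}\le\ell\mid\cF_t)\ge c\ell^{2\gamma_*}$ for all
$\ell\in(0,1]$;
\item[(S2)] $\bE(\Xi_{t+1}^\chi\mid\cF_t)\le\Xi_t^\chi$ whenever $\Xi_t\le r_2$.
\end{itemize}
Then $\sum_{t\ge N}\bP(\Xi_t\ge R)\le CR^{-C}(N+1)^{-c}$ for all $N\ge0$ and
$R\in(0,1]$.
\end{lem}

\begin{proof}
We may assume $R\le r_2$. The process $\min\{\Xi_t,r_2\}^\chi$ is a
supermartingale. So, after a time with $\Xi_t\le\ell$, the conditional
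probability of ever visiting $[R,\infty)$ is at most $(\ell/R)^\chi$. Taking
$\ell=2^{-1/\chi}R$ in (S1), we see that each visit is the last one with
conditional probability at least $cR^{2\gamma_*}$.

The sum is therefore at most $CR^{-2\gamma_*}$ times the probability of a visit
at some time $t\ge N$. For every $\ell\in(0,1]$, this probability is at most
$(1-c\ell^{2\gamma_*})^N+(\ell/R)^\chi$. Take $\ell=(N+1)^{-1/(4\gamma_*)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:particles}]
Steps 1--4 treat the circle, and Step 5 the interval.

\smallskip\noindent\textbf{Step 1: random maps.}
Fix a time and drop its index. Let $u$ and $z$ be independent and uniformly
distributed on $(0,1)$ and $Y$, respectively. Put $A_u=\{w>u\}$. Define
$\Pi:X\to X$ to be the identity on $A_u$, and as follows for $y\notin A_u$.
\begin{itemize}
\item If $u>\theta_1$ and $A_u\ne\emptyset$, then $A_u$ is an arc containing
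$p$. Let $\Pi(y)$ be the first endpoint of $A_u$ that is reached from $y$
without crossing $z$.
\item Otherwise let $\Pi(y)=z$.
\end{itemize}
Let $\langle\cdot\rangle$ denote the average over $Y$. For $u>\theta_1$, the
measure $\Pi_*(f'm)$ is the distributional derivative of $1_{A_u}(f-f(z))$.
These values of $u$ therefore contribute the density
$\bigl((w-\theta_1)^+(f-\langle f\rangle)\bigr)'$ to $\bE\,\Pi_*(f'm)$. The
values $u\le\theta_1$ contribute $\min\{w,\theta_1\}f'+1_Y\langle fw'\rangle$,
because $\int(\theta_1-w)^+f'=\int_Yfw'$. Adding the two,
\begin{equation}\label{eq:zeta}
(wf)'m=\bE\,\Pi_*(f'm)+\zeta m,\qquad
\zeta=1_Yfw'+1_U\langle f\rangle w'-1_Y\langle fw'\rangle .
\end{equation}
Restore the time index. We have $\int\zeta_t=0$, and H\"older's inequality gives
\begin{equation}\label{eq:zetabound}
\int_A|\zeta_t|\le C\delta_t\,m(A)^\sigma .
\end{equation}
Take the maps $\Pi_t$ independent, and put $F_t=T_t\circ\Pi_t$.
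By~\eqref{eq:der},
\begin{equation}\label{eq:rec}
f_{t+1}'m=\bE\,(F_t)_*(f_t'm)+(T_t)_*(\zeta_tm).
\end{equation}

\smallskip\noindent\textbf{Step 2: pairs of points.}
Set $\zeta_0=f_1'$ and $T_0=\mathrm{id}$. If $\zeta_j=0$, put $\pi_{j,t}=0$.
Otherwise choose two random points with laws proportional to $\zeta_j^+m$ and
$\zeta_j^-m$. Apply $T_j$ to both, and then the same maps
$F_{j+1},\ldots,F_{t-1}$. This gives points $y_t^+,y_t^-$. Call the pair
\emph{alive} at time $t$ if $y_t^+\ne y_t^-$, and \emph{dead} otherwise. A dead
pair stays dead. Define
\[
\pi_{j,t}(A)=\frac{\|\zeta_j\|_1}{2\delta_j}\sum_\pm
\bP(y_t^\pm\in A,\ y_t^+\ne y_t^-).
\]
The prefactor is at most $C$. By~\eqref{eq:rec}, $f_t'm$ is the sum over $j<t$
of $\frac12\|\zeta_j\|_1$ times the difference of the laws of $y_t^+$ and
$y_t^-$. Dead pairs cancel in this difference. Hence
$|f_t'|\,m\le\sum_{j<t}\delta_j\pi_{j,t}$.

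A point moved by $\Pi_i$ lands at $z$ or at an endpoint of $A_u$, with
$u>\theta_1$ in the second case. The laws of these landing points are dominated
by $(2+|w_i'|)m$. Decompose according to the last time $i$ at which the point
was moved, and use~\eqref{eq:zetabound} if it was never moved. This gives
\[
\pi_{j,t}(A)\le C\sum_{j\le i<t}m\bigl((T_i^t)^{-1}A\bigr)^\sigma .
\]
Now (b) follows from~\eqref{eq:linear}.

\smallskip\noindent\textbf{Step 3: two independent pairs.}
Run two pairs with independent copies of the random maps, with variables $(u,z)$
and $(u',z')$. Let $I,I'$ be shortest closed arcs joining the points of each
pair. Put
\[
\Xi=m(I)+m(I')+d(I,I')
\]
if both pairs are alive, and $\Xi=0$ otherwise. We verify (S1) and (S2), writing
$\Xi_{\rm new}$ for the value one step later. Property (c) then follows from
Lemma~\ref{lem:super}, started at time $\max\{i,j\}+1$.

If $u,u'>\max\{\theta_1,1-K^{-2}\ell^{\gamma_*}\}$, then
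$A_u,A_{u'}\subset B(p,\ell)$ by~\eqref{eq:w}. In that case
$\Xi_{\rm new}\le6K\ell$. This proves (S1).

For (S2), let $0<\Xi\le r_2$, where $r_2<1/(2K)$ and
$Kr_2^{2\sigma}\le\kappa$. Let $H$ be the arc formed by $I$, $I'$ and the gap
between them, if there is one. Then $m(H)\le\Xi$.

\emph{Suppose that $H\subset U$.} Then $z,z'\notin H$. The first pair dies if
$I\cap A_u=\emptyset$, and otherwise $\Pi$ sends it to the endpoints of
$I\cap A_u$. The same holds for the second pair. If both survive, let $n(x)$
count how many of the following three sets contain $x$: the arc $I\cap A_u$, the
arc $I'\cap A_{u'}$, and the gap between these two. If not, let $n(x)=0$. Then
$\Xi_{\rm new}=\int_HnT'$.

Let $x\in H$. By symmetry, assume that $x$ lies to the right of $p$ in $U$, so
that $w\le w(x)$ to the right of $x$. There are three possibilities.
\begin{itemize}
\item The point $x$ lies in $I\cap I'$. If one of the two trimmed arcs has a
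point to the right of $x$, then it contains $x$. So $x$ is not in the new gap,
and $\bE n(x)\le2w(x)$.
\item One of $I,I'$ lies strictly to the right of $x$. Then $n(x)\le1$, and that
pair survives with probability at most $w(x)$. So $\bE n(x)\le w(x)$.
\item One arc, say $I$, contains $x$, and the other lies strictly to the left.
Then $n(x)\le1$, and $n(x)=1$ requires $u<w(x)$. So $\bE n(x)\le w(x)$.
\end{itemize}
Since $wT'=1$, we get $\bE\,\Xi_{\rm new}\le m(H)+m(I\cap I')=\Xi$. Jensen's
inequality gives (S2) for every $\chi\in(0,1)$.

\emph{Suppose that $H$ meets $Y$.} Then $w\le\theta_2$ on $H$. The event that
$z$ or $z'$ lies in $H$, or that $u$ or $u'$ lies in $w(H)$, has probability at
most $C\Xi^{2\sigma}$. Outside this event, each pair is either left in place by
$\Pi$ or killed. Both are left in place with probability at most $\theta_2$.
Therefore
\[
\bE\,\Xi_{\rm new}^\chi\le\theta_2K^\chi\,\Xi^\chi+C\Xi^{2\sigma}.
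\]
Choose $\chi<2\sigma$ with $\theta_2K^\chi<1$, and then $r_2$ small. This
gives (S2).

\smallskip\noindent\textbf{Step 4: proof of (a).}
For a single pair, $\Xi=m(I)$ also satisfies (S1) and (S2). Indeed, if
$I\subset U$, then $\bE\,m(T(I\cap A_u))=m(I)$, and the other estimates are as
in Step 3. By Lemma~\ref{lem:super}, the expected number of times with
$m(I)\ge r_2$ is bounded.

Suppose that $0<m(I)<r_2$ and $I$ meets $\hY$. Then $w\le\theta_3+\kappa$ on
$I$, so the pair dies whenever $u>\theta_3+\kappa$ and $z\notin I$. This has
probability at least $\kappa$. Hence the expected number of such times is
bounded too, and (a) follows.

\smallskip\noindent\textbf{Step 5: the interval.}
Again $\Pi$ is the identity on $A_u$. For $y\notin A_u$, put $\Pi(y)=\sup A_u$
if $u>\theta_1$, $A_u\ne\emptyset$ and $y<z$, and put $\Pi(y)=0$ otherwise. Then
$F_t(0)=0$. Omit the last term of $\zeta$. The computation of Step 1
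gives~\eqref{eq:zeta} and~\eqref{eq:rec} up to point masses at $0$,
and~\eqref{eq:zetabound} still holds.

In place of a pair we use a single point $y_t$, started with law proportional to
$|\zeta_j|m$, and call it dead when $y_t=0$. Put
\[
\pi_{j,t}(A)=\delta_j^{-1}\|\zeta_j\|_1\,\bP(y_t\in A\setminus\{0\}).
\]
The bound on $|f_t'|\,m$ and property (b) follow as in Step 2.

The process $\Xi_t=y_t$ satisfies (S1) as before. If $y\le r_2$, then
$\Pi(y)\le y$, and $\Pi(y)>x$ implies $u<w(x)$. So
$\bE F(y)\le\int_0^ywT'=y$, which gives (S2). If two points are at distance at
least $R$, then one of them lies in $[R,1]$, so (c) follows. Finally, if
$y\in\hY\cap(0,r_2)$, then $\sup_Xw\le\theta_3+\kappa$, and the point dies with
probability at least $\kappa$. So (a) follows as in Step 4.
\end{proof}

\subsection{The maximum principle}

\begin{prop}\label{prop:max}
There are constants $n_0\ge2$ and $r_3>0$ with the following property. Let
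$M\ge1$ and $\bar n\le\infty$, and suppose that $\osc f_t\le M$ for all
$t\le\bar n$. Call a time $t\in[n_0,\bar n]$ \emph{active} if
$\Var f_t\ge M/4$. The active times can be divided into \emph{laminar times} and
\emph{bursts} so that:
\begin{itemize}
\item[(i)] at a burst, $\|f_t\|_{\hY_t}\ge M/8$, and $|f_t|\le M/8$ outside
$\hY_t$;
\item[(ii)] if all times in $[j,t)$ are active and $k$ of them are bursts, then
\[
\osc f_t\le\theta_3^k\osc f_j+CMj^{-c};
\]
\item[(iii)] if all times in $[j,t)$ are laminar, then
\[
\sum_{j\le s<t}\|f_s\|_{Y_s}\le C\sum_{j\le s<t}a_{r_3}(f_s)+CMj^{-c}.
\]
\end{itemize}
The constants do not depend on $M$ or $\bar n$.
\end{prop}

\begin{proof}
We take $n_0$ to be a large power of $2$. It suffices to work in one dyadic
block $[n,2n)$ with $n\ge n_0$, and to prove (ii) and (iii) there with error
$CMn^{-c}$. These errors can then be summed over blocks. Below, $t$ ranges over
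the times in the block with $t\le\bar n$. By~\eqref{eq:log},
\[
W:=1+\sum_{1\le j<2n,\ j\le\bar n}\|f_j\|_{\hY_j}\le CM\log n ,
\]
and $W$ bounds the sum of $\delta_0$ and the corresponding $\delta_j$.
By~\eqref{eq:apriori},
\begin{equation}\label{eq:deltasmall}
\delta_j\le M^{1-\sigma}\eps_j^\sigma\le CMn^{-\beta\sigma}
\qquad\text{for }n/2\le j\le\bar n.
\end{equation}

For $1\le N\le n/2$, split the bound of Proposition~\ref{prop:particles} into an
old and a recent part:
\[
|f_t'|\,m\le\mu_t^N+\nu_t^N,\qquad \mu_t^N=\sum_{j<t-N}\delta_j\pi_{j,t},\qquad
\nu_t^N=\sum_{t-N\le j<t}\delta_j\pi_{j,t}.
\]
Then, for $R\in(0,1]$,
\begin{equation}\label{eq:oldnew}
\nu_t^N(X)\le CNMn^{-\beta\sigma},\qquad
\sum_t(\mu_t^N\times\mu_t^N)\{d\ge R\}\le CW^2R^{-C}N^{-c}.
\end{equation}
We use the scales
\[
N_1=\lceil n^{b_1}\rceil,\qquad R=n^{-b_2},\qquad \tau=Mn^{-b_3},\qquad
N_2=\lceil n^{b_4}\rceil .
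\]
Here $b_4=\beta\sigma/2$. The positive exponents $b_3,b_2,b_1$ are chosen in
this order, each sufficiently small compared with the preceding one. The
exponents in~\eqref{eq:onesided} and~\eqref{eq:oldnew} do not depend on these
choices. All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in the other
data.

\smallskip\noindent\textbf{Step 1: $f_t$ is large in only one place.}
Let $t$ be active. We have $\nu_t^{N_2}(X)=o(\tau)$, so
$\mu_t^{N_2}(X)\ge M/5$. By~\eqref{eq:oldnew} and Fubini's theorem, there is a
point $x_t$ with
\begin{equation}\label{eq:xt}
\mu_t^{N_2}\bigl(X\setminus B(x_t,R)\bigr)\le CM(\log n)^2R^{-C}N_2^{-c}
=o(\tau).
\end{equation}
Hence the integral of $|f_t'|$ outside $B(x_t,R)$ is $o(\tau)$. Let
$J_t=B(x_t,2R)$. Each point outside $J_t$ lies in an arc of length $R$ disjoint
from $B(x_t,R)$, and $\eps_t/R=o(\tau)$. So for large $n$,
\begin{equation}\label{eq:outside}
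|f_t|\le(1-\theta_3)\tau/K\qquad\text{outside }J_t.
\end{equation}

Call $t$ laminar if $w_t(x_t)>\theta_2$, and a burst otherwise. Fix a constant
$R_0>0$ with $K(2R_0)^{2\sigma}<\theta_2-\theta_1$. We may assume $2R<R_0$. At a
burst we have $J_t\subset\hY_t$, and (i) follows.

\smallskip\noindent\textbf{Step 2: regularity near $Y_t$.}
Let $Y_t^+\subset\hY_t$ be the closed $R_0$-neighbourhood of $Y_t$. At a laminar
time, $J_t\subset U_t$ and $d(x_t,Y_t^+)\ge R_0$. Also
$\mu_t^{N_1}(B(x_t,R))\ge M/6$, by~\eqref{eq:xt} and
$\mu_t^{N_1}\ge\mu_t^{N_2}$. Using~\eqref{eq:oldnew} with $N_1$ and the distance
$R_0/2$, we get
\begin{equation}\label{eq:oldY}
\sum_{t\ \rm laminar}\mu_t^{N_1}(Y_t^+)\le CM(\log n)^2N_1^{-c}\le CMn^{-c}.
\end{equation}
Let $D_t$ be the supremum of $\int_A|f_t'|$ over $A\subset Y_t^+$ with
$m(A)\le4K^2R$. By~\eqref{eq:oldY} and Proposition~\ref{prop:particles}(b),
\begin{equation}\label{eq:D}
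\sum_{t\ \rm laminar}D_t\le CMn^{-c}+CWN_1^3R^\sigma\le CMn^{-c}.
\end{equation}

\smallskip\noindent\textbf{Step 3: proof of (ii).}
Put $H_t^\pm=\sup f_t^\pm$ and
\[
\Omega_t=(H_t^+-\tau)^++(H_t^--\tau)^+ .
\]
Then $0\le\osc f_t-\Omega_t\le2\tau$.

Let $t$ be a burst. A point has at most one preimage in $J_t$, and
$w_t\le\theta_3$ there. By~\eqref{eq:outside},
$H_{t+1}^\pm\le\theta_3H_t^\pm+(1-\theta_3)\tau$. Hence
\begin{equation}\label{eq:burst}
\Omega_{t+1}\le\theta_3\Omega_t .
\end{equation}

Let $t$ be laminar. By~\eqref{eq:outside}, $|f_{t+1}|\le\tau$ outside $T_tJ_t$.
For $y\in J_t$ write
\[
f_{t+1}(T_ty)=w_t(y)f_t(y)+\phi(y),
\]
where $\phi(y)$ is the contribution of the other preimages of $T_ty$. Again
by~\eqref{eq:outside}, $|\phi|\le\tau$. The other preimages lie in $Y_t$,
because $T_t$ is injective on $U_t$. As $y$ varies, they fill at most $K$ arcs,
each of length at most $4KR$. Therefore
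\[
\osc\phi\le e_t:=D_t+CR^{2\sigma}\|f_t\|_{Y_t},
\qquad\text{and}\qquad\sum_{t\ \rm laminar}e_t\le CMn^{-c}
\]
by~\eqref{eq:D}. Let $\bar\phi=\phi(x_t)$. Suppose that $\bar\phi\ge0$; the
other case is symmetric. Since $0<w_t\le1$,
\[
(H_{t+1}^\pm-\tau)^+\le(H_t^\pm\pm\bar\phi+e_t-\tau)^+ .
\]
If $H_t^-\ge2\tau$, then $H_t^--\bar\phi-\tau\ge0$. The two terms $\pm\bar\phi$
then cancel, and $\Omega_{t+1}\le\Omega_t+2e_t$.

If $H_t^-<2\tau$, we still have $\Omega_{t+1}\le\Omega_t+2e_t+\bar\phi$. Each
point of $Y_t$ lies in an arc of length $R$ contained in $Y_t^+$. So
$f_t\le a_R^+(f_t)+D_t$ on $Y_t$, and $\bar\phi\le K(a_R^+(f_t)+D_t)$.
By~\eqref{eq:onesided}, the sum of $a_R^+(f_t)$ over the times with
$H_t^-<2\tau$ is at most
\[
CR^{-C}\tau\log n+(Rn)^{-1}\le CMn^{-c}.
\]
Thus the increases of $\Omega_t$ at laminar times add up to at most $CMn^{-c}$.
Together with~\eqref{eq:burst}, this proves (ii).

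\smallskip\noindent\textbf{Step 4: proof of (iii).}
Let $v_s=\int_{Y_s^+}|f_s'|\le\mu_s^{N_1}(Y_s^+)+\nu_s^{N_1}(\hY_s)$.
By~\eqref{eq:oldY}, Proposition~\ref{prop:particles}(a)
and~\eqref{eq:deltasmall},
\[
\sum_{j\le s<t}v_s\le CMn^{-c}+C_1\sum_{j-N_1\le s<t}\delta_s
\le CMn^{-c}+C_1\sum_{j\le s<t}\delta_s ,
\]
where $C_1$ is the constant in (a). Choose $r_3\le R_0$ with $1/r_3$ an integer
and $C_1r_3^\sigma\le1/2$. Partition $X$ into arcs $J$ of length $r_3$. Those
that meet $Y_s$ lie in $Y_s^+$, and $|f_s|\le a_{r_3}(f_s)+\int_J|f_s'|$ on $J$.
Hence
\[
\delta_s\le a_{r_3}(f_s)+r_3^\sigma v_s,\qquad
\|f_s\|_{Y_s}\le a_{r_3}(f_s)+2v_s .
\]
The first inequality gives $\sum v_s\le2C_1\sum a_{r_3}(f_s)+CMn^{-c}$. The
second then gives (iii).
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
We begin with the uniform bound. Suppose that
$M=\osc f_{\bar n}=\max_{t\le\bar n}\osc f_t$ is large. Let $j<\bar n$ be the
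last time with $\osc f_j\le M/2$. The variation grows by at most $C$ per step,
so $j\ge cM$ and $\Var f_j\ge M/4$. Thus all times in $[j,\bar n)$ are active.
Proposition~\ref{prop:max}(ii) gives $M\le M/2+CMj^{-c}$. So $j\le C$, and hence
$M\le C$. This proves the second bound in~\eqref{eq:main}.

We can now use Proposition~\ref{prop:max} with $\bar n=\infty$ and a constant
$M$. By Lemma~\ref{lem:iterate}, the first bound in~\eqref{eq:main} follows once
we show that
\begin{equation}\label{eq:goal}
\eps_t\le(1-\eta)\eps_j+C\rho(j,t)\qquad\text{for all }j\le t.
\end{equation}
If $j<n_0$, then $\Var f_j\le C$ and Proposition~\ref{prop:contract} applies. If
$\eps_t\le\eps_j/2$, there is nothing to prove. So assume that $j\ge n_0$ and
$\eps_t>\eps_j/2$. By Lemma~\ref{lem:cancel} and the uniform bound,
\begin{equation}\label{eq:asum}
\sum_{j\le s\le t}\bigl(a_{r_1}(f_s)+a_{r_3}(f_s)\bigr)\le C .
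\end{equation}

Choose $t'\in[j,t]$ such that both $\Lambda(j,t')$ and $\Lambda(t',t)$ are at
least $\Lambda(j,t)/3$. It suffices to find $s\in[j,t']$ and a decomposition
\begin{equation}\label{eq:want}
f_s=g+h,\qquad\|g\|_1\le C\rho(j,t),\qquad\Var h\le C,
\end{equation}
where $h$ is absolutely continuous with zero mean. Indeed,
Proposition~\ref{prop:contract}, applied to $h$ from time $s$ to time $t$, then
gives~\eqref{eq:goal}.

If some $s\in[j,t']$ is not active, take $g=0$. Otherwise, let $k_*$ be the
number of bursts in $[j,t')$. By Proposition~\ref{prop:max}(i),
Lemma~\ref{lem:LY}, \eqref{eq:asum} and~\eqref{eq:log},
\[
k_*\le C\sum_{j\le s<t'}\|f_s\|_{\hY_s}\le C(\Var f_j+1)\le C\log j .
\]
Removing the bursts from $[j,t')$ leaves consecutive intervals $[j_k,s_k)$ of
laminar times, $0\le k\le k_*$, some of them possibly empty. Since
$\lambda_s\le1$, we have $\sum_k\Lambda(j_k,s_k)\ge\Lambda(j,t')$. So for
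some~$k$,
\[
\Lambda(j_k,s_k)\ge\frac{\Lambda(j,t')}{(k+1)(k+2)} .
\]
By Proposition~\ref{prop:max}(ii),
$\|f_{j_k}\|_\infty\le C(\theta_3^k+j^{-c})$. Apply Lemma~\ref{lem:split} from
time $j_k$ to time $s_k$. It gives $f_{s_k}=g+h$ with
\[
\|g\|_1\le C(\theta_3^k+j^{-c})(k+2)^{2/\gamma}\rho(j,t)\le C\rho(j,t),
\]
where we used $k\le C\log j$. By Proposition~\ref{prop:max}(iii)
and~\eqref{eq:asum}, $\Var h\le C$. This is~\eqref{eq:want}, and
Theorem~\ref{thm:main} is proved. \qed

\appendix

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

We use the map with parameter $\gamma_-$ to create a narrow spike, which the map
with parameter $\gamma$ then preserves for a long time. Fix $K,q,\gamma_*$ that
work for both maps. The constants $n_1\ge n_0$ (large) and $b>0$ (small) are
chosen below.

Take a smooth $f_1$ with zero mean, $\Var f_1\le1$ and $\osc f_1\le1/2$, equal
to $2/5$ near $0$. Choose its support so close to $0$ that $\|f_t\|_{Y_t}=0$ for
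$t\le n_1$, for every sequence of the two maps. Let $\mu=(1+f_1)m$ and $\nu=m$.

For large $n$, put $r=bn^{-1/\gamma}$ and $L=\lceil r^{-\gamma_-}\rceil$, so
that $n_1<L<n$. Let $\gamma_k=\gamma_-$ for $k<L$, and $\gamma_k=\gamma$ for
$k\ge L$. By Theorem~\ref{thm:intro}, $\eps_t\le Ct^{-1/\gamma_-}$ for $t\le L$.
Hence $\eps_L\le Cr$ and
\begin{equation}\label{eq:phase1}
\sum_{n_1\le t<L}a_{r_3}(f_t)\le Cn_1^{1-1/\gamma_-}.
\end{equation}

For $t\ge L$ let $\varphi_t=P_L^t|f_L|\ge|f_t|$. By Lemma~\ref{lem:growth},
there is a constant $N$ such that $\varphi_{t+N}\ge c\,a_{r_3}(f_t)$ on $X$. Let
$B=[\frac12,\frac12+cn^{-1/\gamma}]$ with $c$ small. Under the map with
parameter $\gamma$, the first $n$ images of $B$ lie in $[0,1/4]$. So an orbit
visits $B$ at most once during the times $L+N,\ldots,n+N$. It follows that
\begin{equation}\label{eq:phase2}
\sum_{L\le t\le n}a_{r_3}(f_t)
\le Cn^{1/\gamma}\sum_{L\le t\le n}\int_B\varphi_{t+N}
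\le Cn^{1/\gamma}\eps_L\le Cb .
\end{equation}

The operators $Q_s$ do not increase the supremum norm. So~\eqref{eq:Q} gives
\[
|f_t-Q_1^tf_1|\le E_t:=2\sum_{s<t}\|f_s\|_{Y_s}.
\]
We claim that $E_{n+1}\le1/10$. We have $E_{n_1}=0$. Suppose that $E_t\le1/10$
for some $t\in[n_1,n]$. Then $\osc f_s\le1$ and $f_s(0)\ge3/10$ for all
$s\le t$. Apply Proposition~\ref{prop:max} with $M=1$ and $\bar n=t$. All times
in $[n_1,t]$ are active. By (i) they are laminar, since $0\notin\hY_s$. By
(iii), \eqref{eq:phase1} and~\eqref{eq:phase2},
\[
E_{t+1}\le C(n_1^{-c}+b),
\]
with $C,c$ independent of $n_1$ and $b$. Choose $n_1$ and $b$ so that the right
side is at most $1/10$. The claim follows by induction.

Finally, let $x\in[0,c_1r]$, where $c_1>0$ is a small constant. Consider its
backward orbit $x_1,\ldots,x_n$ along the branches that fix $0$. It stays in
$[0,c_1r]$, so
\[
\sum_{s\le n}\bigl(1-w_s(x_s)\bigr)
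\le CL(c_1r)^{\gamma_-}+Cn(c_1r)^\gamma\le\tfrac12 .
\]
For large $n$ this gives $Q_1^{n+1}f_1(x)=\frac25\prod_sw_s(x_s)\ge\frac15$. So
$f_{n+1}\ge1/10$ on $[0,c_1r]$, and
$\|P_{1,n}f_1\|_1\ge c_1bn^{-1/\gamma}/10$. \qed

\end{document}
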